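# On Bergman completeness of pseudoconvex domains of log-convex type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize Bergman completeness in a class of bounded pseudoconvex domains on which no symmetry or boundary regularity is imposed. The only obstruction is a punctured disc, centred at a boundary point, along which the boundary distance decays at most polynomially. The class contains all hyperconvex domains, all pseudoconvex domains invariant under a multiplicity-free action of a compact connected linear group, preimages of Reinhardt domains under meromorphic maps, and all semialgebraic weakly linearly convex domains.

## 0. Introduction

Which bounded domains have a complete Bergman metric? The question goes back to Kobayashi [Kob]. Pseudoconvexity is necessary [Bre], and hyperconvexity is sufficient ([Bło-Pfl], [Her]). Hyperconvex domains are now quite well understood. They include the bounded pseudoconvex domains with continuous boundary [Wang-Yang], and their Bergman distance admits effective lower bounds [Chen-Xio].

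Much less is known beyond them. Zwonek [Zwo 1] settled the Reinhardt case, where the answer is arithmetic: completeness fails exactly when a certain cone contains a rational vector. Further results concern balanced and Hartogs domains ([Jar-Pfl-Zwo], [Chen-For-Wu]) and plane domains of Zalcman type [Juc]. As far as we know, all classes in dimension at least two for which a geometric necessary and sufficient condition was known have a rotational symmetry.

It is noted in [Zwo 1] that a rational vector yields a punctured disc centred at the boundary. We show that this obstruction governs completeness without any symmetry. Our main result contains both the theorem on hyperconvex domains and the theorem on Reinhardt domains. It solves Kobayashi's problem for every multiplicity-free action, the torus action being the commutative case. It also solves it for two classes with no group action at all.

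The proof in [Zwo 1] rests on the orthogonal basis of monomials, which we no longer have. We replace it by two properties of sequences violating Kobayashi's criterion, valid in every bounded pseudoconvex domain. A diophantine lemma for arbitrary closed convex cones then produces a rational direction. On a resolution of singularities this direction becomes a disc.

## 1. Definitions and statement of results

Let $E$ be the unit disc and $E_*=E\setminus\{0\}$. For a bounded domain $D\subset\mathbb C^n$ we write $L^2_h(D)$ for the Bergman space, $K_D(z)$ for the Bergman kernel on the diagonal, $b_D$ for the Bergman distance, and $\delta_D$ for the distance to $\partial D$. The domain is *Bergman complete* if $(D,b_D)$ is complete. It is *hyperconvex* if it has a continuous negative plurisubharmonic (psh) exhaustion function.

**Theorem 1** (see [Bło-Pfl], [Her]). *Bounded hyperconvex domains are Bergman complete.*

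For a pseudoconvex Reinhardt domain $D$, let $\mathfrak C(D)$ be the recession cone of its logarithmic image $\log D$. Let $\mathfrak C'(D)$ consist of those $v\in\mathfrak C(D)$ for which the closure of $\exp(a+\mathbb R_+v)$, $a\in\log D$, is not contained in $D$.

**Theorem 2** (see [Zwo 1]). *A bounded pseudoconvex Reinhardt domain $D$ is Bergman complete if and only if $\mathfrak C'(D)\cap\mathbb Q^n=\emptyset$.*

Call a sequence $(z^\nu)\subset D$ *exceptional* if there are $f\in L_h^2(D)$ and $c>0$ such that
$$|f(z^\nu)|^2\ge cK_D(z^\nu)\quad\text{for all }\nu .$$
Thus *Kobayashi's criterion holds at* $p\in\partial D$ if and only if no exceptional sequence converges to $p$.

A *puncture* at $p\in\partial D$ is a holomorphic map $\gamma:E\to\mathbb C^n$ with $\gamma(0)=p$ and $\gamma(E_*)\subset D$. It is *tempered* if, for some $m\in\mathbb N$,
$$\delta_D(\gamma(\lambda))\ge|\lambda|^m\quad\text{for all small }\lambda\neq0 .$$

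We now describe our class. Let $U$ be a ball centred at $p$. Let $F_i:U\to\mathbb C^{m_i}$, $i=1,\dots,N$, be holomorphic maps, none identically zero. Put
$$Z:=\bigcup_iF_i^{-1}(0),\qquad Y:=\prod_i\mathbb P^{m_i-1},$$
and for $z\in U\setminus Z$ put
$$y(z):=([F_1(z)],\dots,[F_N(z)])\in Y,\qquad L(z):=(\log\|F_1(z)\|,\dots,\log\|F_N(z)\|).$$

We say that $D$ is *of log-convex type at* $p$ if $U$, the maps $F_i$ and a function $\Psi:Y\times\mathbb R^N\to\mathbb R$ can be chosen so that the following holds, where $\varphi(z):=\Psi(y(z),L(z))$.

* **(a)** $\Psi(y,x)$ is uniformly continuous, convex in $x$, and non-decreasing in $x_i$ whenever $m_i>1$.
* **(b)** $(D\cap U)\setminus Z$ is a union of connected components of $\{z\in U\setminus Z:\varphi(z)<0\}$.
* **(c)** $\varphi$ is psh on $(D\cap U)\setminus Z$.

These conditions survive shrinking $U$. If they can be met at every boundary point, $D$ is *of log-convex type*.

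Since $Y$ is compact and connected, (a) gives a constant $c_0$ with $|\Psi(y,x)-\Psi(y',x)|\le c_0$ for all $y,y',x$. Hence the closed convex cone
$$\mathfrak C:=\{v\in\mathbb R^N:\Psi(y,x+v)\le\Psi(y,x)\text{ for all }x\}$$
does not depend on $y$. It is the recession cone of each non-empty sublevel set of $\Psi(y,\cdot)$, and it contains $-e_i$ whenever $m_i>1$.

There are two basic examples.

* A bounded hyperconvex domain is of log-convex type. Take $N=1$ and $F_1(z)=(1,z)$. Let $\Psi$ be the exhaustion function, extended by zero to $\mathbb P^n$ and independent of $x$.
* A bounded pseudoconvex Reinhardt domain is of log-convex type. Take $F_i(z)=z_i$, and let $\Psi$ be the signed distance to $\partial\log D$, negative on $\log D$. Here $\mathfrak C=\mathfrak C(D)$.

Our main result is the following.

**Theorem 3.** *Let $D\subset\mathbb C^n$ be a bounded pseudoconvex domain of log-convex type at $p\in\partial D$. The following conditions are equivalent:*

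1. *no $b_D$-Cauchy sequence converges to $p$;*
2. *Kobayashi's criterion holds at $p$;*
3. *there is no tempered puncture at $p$.*

*If they fail, there is a tempered puncture $\gamma$ at $p$ such that*
$$-(\operatorname{ord}_0F_1\circ\gamma,\dots,\operatorname{ord}_0F_N\circ\gamma)\in\mathfrak C\cap\mathbb Z^N. \tag{1}$$
*In particular, a bounded pseudoconvex domain of log-convex type is Bergman complete if and only if it has no tempered puncture.*

A compact connected group $H\subset U(n)$ is *multiplicity-free* if each irreducible representation of $H$ occurs at most once in $\mathbb C[z_1,\dots,z_n]$. Examples are the diagonal torus, $U(n_1)\times\dots\times U(n_k)$, the action of $U(k)\times U(l)$ on $k\times l$ matrices, and the identity components of the isotropy groups of bounded symmetric domains (see [How-Ume]).

**Theorem 4.** *Every bounded pseudoconvex domain invariant under a multiplicity-free group is of log-convex type. Hence it is Bergman complete if and only if it has no tempered puncture.*

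The next two theorems involve no symmetry.

**Theorem 5.** *Let $\Omega\subset\mathbb C^n$ be bounded and hyperconvex, and let $R\subset\mathbb C^k$ be a pseudoconvex Reinhardt domain. Let $\Phi=(\Phi_1,\dots,\Phi_k)$ be meromorphic in a connected neighbourhood of $\overline\Omega$, with no $\Phi_i\equiv0$. Then a component of*
$$\{z\in\Omega:\Phi\text{ is holomorphic at }z,\ \Phi(z)\in R\}$$
*is Bergman complete if and only if it has no tempered puncture.*

**Theorem 6.** *Let $D\subset\mathbb C^n$ be a bounded semialgebraic domain. Assume that for some $d$ every boundary point lies on an algebraic hypersurface of degree at most $d$ which does not meet $D$. (For $d=1$ this is weak linear convexity.) The following are equivalent:*

1. *$D$ is Bergman complete;*
2. *$D$ is hyperconvex;*
3. *every holomorphic map $E_*\to D$ extends to a holomorphic map $E\to D$.*

## 2. Auxiliary results

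Let $\Omega$ be a bounded pseudoconvex domain and $g_\Omega(\cdot,a)$ its pluricomplex Green function with pole $a$. We use four known facts.

**(A)** ([Die-For-Her], [Ohs]) If $U$ is a ball centred at $p\in\partial\Omega$, then $K_{\Omega\cap U}\le CK_\Omega$ near $p$.

**(B)** ([Her], [Chen]; see also [Bło 2]) For $f\in L^2_h(\Omega)$ and $a\in\Omega$,
$$|f(a)|^2\le C_nK_\Omega(a)\int_{\{g_\Omega(\cdot,a)<-1\}}|f|^2 .$$

**(C)** ([Bło 1], as used in [Bło-Pfl]) If $\Omega$ is strongly pseudoconvex and $u<0$ is psh and smooth near $\overline\Omega$, then
$$\int_\Omega|g_\Omega(\cdot,a)|^n\,dd^cu\wedge(dd^c\|z\|^2)^{n-1}\le C|u(a)|,$$
where $C$ depends only on $n$ and on an upper bound for $\operatorname{diam}\Omega$.

**(D)** (Hörmander's estimate; see [Dem], Chapter VIII) Let $\Theta$ be smooth and psh. Let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le A\,i\partial\bar\partial\Theta$, where $A\ge0$ and $\int Ae^{-\Theta}<\infty$. Then $\bar\partial s=\alpha$ has a solution with $\int|s|^2e^{-\Theta}\le\int Ae^{-\Theta}$.

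The first lemma is the computation made in [Zwo 1] for monomial discs.

**Lemma 7.** *If a bounded domain $D$ has a tempered puncture $\gamma$ at $p$, then $(\gamma(1/\nu))_{\nu\ge2}$ is a $b_D$-Cauchy sequence.*

*Proof.* Let $(e_j)$ be an orthonormal basis of $L^2_h(D)$. Since $K_D\le C\delta_D^{-2n}$, the holomorphic map $\lambda\mapsto(\lambda^{nm}e_j(\gamma(\lambda)))_j\in\ell^2$ is bounded near $0$. It therefore equals $\lambda^kG(\lambda)$, with $G$ holomorphic at $0$ and $G(0)\ne0$.

So $\log K_D\circ\gamma$ differs from the smooth function $\log\|G\|^2$ by a multiple of $\log|\lambda|$. Hence the pull-back of the Bergman metric by $\gamma$ is bounded near $0$. ∎

The next lemma is the argument of [Bło-Pfl] and [Her], applied to a function which need not be an exhaustion.

**Lemma 8.** *Let $(z^\nu)$ be exceptional in a bounded pseudoconvex domain $\Omega$, and let $u<0$ be psh on $\Omega$. Then $\limsup u(z^\nu)<0$.*

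*Proof.* Suppose that $u(z^\nu)\to0$ along a subsequence. Then $u$ is not constant. Put $v:=e^u-1$ and $\mu:=dd^cv\wedge(dd^c\|z\|^2)^{n-1}$.

The measure $\mu$ is not zero. Otherwise $e^u$ would be a positive harmonic function with subharmonic logarithm, hence a constant.

Apply (C) to smooth decreasing approximations of $v$ on strongly pseudoconvex domains exhausting $\Omega$. The Green functions of these domains decrease to $g_\Omega$. In the limit we obtain, for $g_\nu:=g_\Omega(\cdot,z^\nu)$,
$$\int_\Omega|g_\nu|^n\,d\mu\le C|v(z^\nu)|\longrightarrow0. \tag{2}$$

Since $\log(\|z-z^\nu\|/\operatorname{diam}\Omega)\le g_\nu(z)\le0$, we may assume that $g_\nu$ converges in $L^1_{\rm loc}$ to a psh function $g\le0$. If $g\not\equiv0$, then $g<0$ everywhere. By the Hartogs lemma, on a compact set of positive $\mu$-measure the $g_\nu$ are then eventually less than a fixed negative constant. This contradicts (2).

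Thus $g\equiv0$, and the volume of $\{g_\nu<-1\}$ tends to $0$. By (B), the sequence is not exceptional. ∎

**Lemma 9.** *Let $(z^\nu)$ be exceptional in a bounded pseudoconvex domain $\Omega$, and let $h\in\mathcal O(\Omega)$ satisfy $0<|h|<1$. Then there is $\eta>0$ such that every $g\in\mathcal O(\Omega)$ with $\sup_\Omega|g||h|^\eta<\infty$ is bounded on $(z^\nu)$.*

*Proof.* Let $f$ and $c$ be as in the definition of an exceptional sequence. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $\eta>0$ put
$$t:=\eta\log|h|^2,\qquad\Theta:=t+e^t .$$
The function $t$ is negative and pluriharmonic, so $i\partial\bar\partial\Theta=e^t\,i\partial t\wedge\bar\partial t$.

Apply (D) with $\alpha=f\chi'(t)\bar\partial t$ and $A=|f|^2\chi'(t)^2e^{-t}$. Since $e^{-\Theta}\ge e^{-1}|h|^{-2\eta}$, we get $s$ with $\bar\partial s=\alpha$ and
$$\int_\Omega|s|^2\le\int_\Omega|s|^2|h|^{-2\eta}\le C\int_{\{|h|^2\le e^{-1/\eta}\}}|f|^2,$$
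where $C$ is independent of $\eta$.

Therefore $f_\eta:=\chi(t)f-s$ is holomorphic, $f_\eta|h|^{-\eta}\in L^2(\Omega)$, and $f_\eta\to f$ in $L^2(\Omega)$ as $\eta\to0$. Fix $\eta$ with $\|f_\eta-f\|^2\le c/4$. Then $|f_\eta(z^\nu)|^2\ge\frac c4K_\Omega(z^\nu)$.

If $|g||h|^\eta$ is bounded, then $gf_\eta\in L_h^2(\Omega)$. Hence
$$\tfrac c4\,|g(z^\nu)|^2K_\Omega(z^\nu)\le|(gf_\eta)(z^\nu)|^2\le\|gf_\eta\|^2K_\Omega(z^\nu).\qquad∎$$

We turn to diophantine approximation. We use Dirichlet's theorem in the following form: if $\xi$ lies in the real span of a lattice, then $q\xi$ is arbitrarily close to the lattice for arbitrarily large $q>0$. The next lemma is a standard consequence.

**Lemma 10.** *Let $\xi\in\mathbb R^N$ and $\varepsilon>0$. Then $\xi$ is a finite combination, with positive coefficients, of integer vectors lying at distance less than $\varepsilon$ from the ray $\mathbb R_+\xi$.*

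*Proof.* Let $T$ be the set of vectors $\beta-q\xi$ of norm less than $\varepsilon$, where $\beta\in\mathbb Z^N$ and $q\ge1$. It is non-empty.

Let $\beta-q\xi\in T$. Choose $q'\ge q+1$ and $\beta'\in\mathbb Z^N$ with $\beta'-q'\xi$ as small as we please. Then $(\beta'-\beta)-(q'-q)\xi$ lies in $T$ and approximates $-(\beta-q\xi)$.

So the closed convex hull of $T$ is symmetric. Its relative interior then contains $0$, and it is contained in the convex hull of $T$. Write $0=\sum\mu_k(\beta^k-q_k\xi)$ with $\mu_k>0$, and divide by $\sum\mu_kq_k$. ∎

For a closed convex cone $C\subset\mathbb R^N$ put
$$B_\varepsilon(C):=\{\beta\in\mathbb Z^N:\langle\beta,v\rangle\le\varepsilon\|v\|\text{ for all }v\in C\}.$$

The following lemma replaces Lemmas 9 and 10 of [Zwo 1]. Here the cone may contain lines and rational vectors, and the coordinates of $t^\nu$ may grow at unrelated rates. The lifting of integer functionals from a face is in the spirit of [Zwo 1], and of [Dad-Dey-Vie] and [Bra-Pok].

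**Lemma 11.** *Let $C\subset\mathbb R^N$ be a closed convex cone and $M$ an integer $N\times r$ matrix, $r\ge1$. Let $t^\nu\in\mathbb R^r$ be a sequence all of whose coordinates tend to $+\infty$. Assume that for some $\varepsilon>0$*
$$\sup_\nu\langle\beta,Mt^\nu\rangle<\infty\quad\text{for all }\beta\in B_\varepsilon(C). \tag{3}$$
*Then $Mw\in C$ for some $w\in\mathbb Z^r$ with positive entries.*

*Proof.* Put $x^\nu:=Mt^\nu$. Passing to a subsequence, we may assume that $\langle\beta,x^\nu\rangle$ has a limit in $[-\infty,\infty]$ for each $\beta\in\mathbb Z^N$. Let $\Lambda$ be the group of those $\beta$ for which the limit is finite. Let $S$ be its real span, and put $V:=S^\perp$ and $V':=M^{-1}(V)$. These subspaces are rational.

The $x^\nu$ stay at bounded distance from $V$. The induced map $\mathbb R^r/V'\to\mathbb R^N/V$ is injective, so $t^\nu=s^\nu+O(1)$ with $s^\nu\in V'$. For large $\nu$ we have
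$$s^\nu\in P:=V'\cap(0,\infty)^r .$$

Among the closed convex subcones of $C$ satisfying (3) with some $\varepsilon>0$, choose one of least dimension. Call it $\Gamma$, and let $\varepsilon$ be its constant.

**Claim 1.** *If $\xi\le0$ on $\Gamma$, then $\langle\xi,x^\nu\rangle$ is bounded above. If it is also bounded below, then $\xi\in S$.*

By Lemma 10, $\xi$ is a positive combination of vectors $\beta^k\in B_\varepsilon(\Gamma)$. Each $\langle\beta^k,x^\nu\rangle$ is bounded above. If the combination is bounded below, then every $\beta^k$ belongs to $\Lambda$. This proves Claim 1.

Applying Claim 1 to $\pm\xi$ for $\xi\perp\Gamma$, we obtain
$$V\subset\operatorname{Span}\Gamma. \tag{4}$$

**Claim 2.** *If $\xi\in S$ and $\xi\le0$ on $\Gamma$, then $\xi=0$ on $\Gamma$.*

Suppose not. Then $\Gamma':=\Gamma\cap\xi^\perp$ has smaller dimension than $\Gamma$. Take $\beta\in B_{\varepsilon/3}(\Gamma')$. The compact set
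$$\{v\in\Gamma:\|v\|=1,\ \langle\beta,v\rangle\ge2\varepsilon/3\}$$
misses $\Gamma'$, so $\xi<0$ on it. Hence, for all large $q$,
$$\langle\beta+q\xi,v\rangle\le\tfrac{2\varepsilon}{3}\|v\|,\qquad v\in\Gamma .$$
Choose such a $q$ together with $\beta'\in\Lambda$ satisfying $\|q\xi-\beta'\|<\varepsilon/3$. Then $\beta+\beta'\in B_\varepsilon(\Gamma)$. Since $\langle\beta',x^\nu\rangle$ is bounded, $\langle\beta,x^\nu\rangle$ is bounded above. Thus $\Gamma'$ satisfies (3), contrary to the choice of $\Gamma$. This proves Claim 2.

Now suppose that the relatively open convex cone $M(P)\subset V$ misses the relative interior of $\Gamma$. By proper separation ([Roc], §11), there is $\xi$ with $\xi\le0$ on $\Gamma$ and $\xi\ge0$ on $M(P)$ which does not vanish identically on their union. Then
$$\langle\xi,x^\nu\rangle=\langle\xi,Ms^\nu\rangle+O(1)$$
is bounded below. By Claim 1, $\xi\in S$, so $\xi=0$ on $M(P)$. By Claim 2, $\xi=0$ on $\Gamma$. This is a contradiction.

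So the set of $w\in P$ with $Mw$ in the relative interior of $\Gamma$ is non-empty. By (4) it is open in the rational space $V'$. It therefore contains a rational point, and a multiple of this point is the required vector. ∎

**Lemma 12.** *Let $D$ be of log-convex type at $p\in\partial D$. Let $z^\nu\in(D\cap U)\setminus Z$ converge to $p$. Assume that for some $a,\varepsilon>0$*
$$\varphi(z^\nu)\le-2a\ \text{ for all }\nu,\qquad\sup_\nu\langle\beta,L(z^\nu)\rangle<\infty\ \text{ for all }\beta\in B_\varepsilon(\mathfrak C). \tag{5}$$
*Then there is a tempered puncture at $p$ satisfying (1).*

*Proof.* First, $p\in Z$. Otherwise $\varphi$ is continuous at $p$ and $\varphi(p)<0$, so (b) gives $p\in D$.

Shrink $U$ and apply Hironaka's principalization theorem (see [Bie-Mil]) to the product of the ideals generated by the components of the maps $F_i$. We get a manifold $X$ and a proper map $\pi:X\to U$, biholomorphic over $U\setminus Z$, under which all these ideals become locally monomial.

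Passing to a subsequence, assume that $u^\nu:=\pi^{-1}(z^\nu)$ converges in $X$. Choose coordinates $u=(u_1,\dots,u_n)$ centred at the limit such that
$$\pi^{-1}(Z)=\{u_1\cdots u_r=0\},\qquad F_i\circ\pi=u_1^{-M_{i1}}\cdots u_r^{-M_{ir}}\,\tilde F_i .$$
Here $r\ge1$, the $M_{ik}$ are non-positive integers, and the $\tilde F_i$ have no zeros. Put $t(u):=(-\log|u_1|,\dots,-\log|u_r|)$. Then
$$\varphi(\pi(u))=\Psi\big(\tilde y(u),\,Mt(u)+\ell(u)\big),\qquad L(\pi(u))=Mt(u)+\ell(u),$$
where $\tilde y$ and $\ell$ are continuous at $u=0$.

All coordinates of $t^\nu:=t(u^\nu)$ tend to $+\infty$. By (5) and Lemma 11 there is $w\in\mathbb Z^r$ with positive entries such that $Mw\in\mathfrak C$.

By uniform continuity, there is $\varrho\in(0,\log2)$ such that the polydisc $Q:=\varrho E^n$ is relatively compact in the chart and
$$\big|\Psi(\tilde y(u),Mt+\ell(u))-\Psi(\tilde y(u'),Mt'+\ell(u'))\big|<a$$
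whenever $u,u'\in Q$ and $\|t-t'\|_\infty<\varrho$. Fix $\nu$ with $u^\nu\in\frac12Q$, and put
$$\Sigma:=\{u\in Q:\ u_1\cdots u_r\ne0,\ \ \|t(u)-t^\nu-sw\|_\infty<\varrho\text{ for some }s\ge0\}.$$
This is a connected open set containing $u^\nu$. For $u\in\Sigma$, since $Mw\in\mathfrak C$,
$$\varphi(\pi(u))<\Psi\big(\tilde y(u^\nu),\,Mt^\nu+\ell(u^\nu)+sMw\big)+a\le\varphi(z^\nu)+a<0 .$$
By (b), $\pi(\Sigma)\subset D$.

Define
$$u(\lambda):=(u_1^\nu\lambda^{w_1},\dots,u_r^\nu\lambda^{w_r},0,\dots,0),\qquad\gamma:=\pi\circ u .$$
Then $\gamma(0)=p$ and $u(E_*)\subset\Sigma$. So $\gamma$ is a puncture, and the vector in (1) is $Mw$.

For $\lambda\in E_*$, the set $\Sigma$ contains a ball around $u(\lambda)$ of radius $c|\lambda|^{w_1+\dots+w_r}$. The holomorphic function $\det\pi'(u(\lambda))$ has no zeros in $E_*$, so its modulus is at least a power of $|\lambda|$ near $0$. The first and second derivatives of $\pi$ are bounded on $Q$. The quantitative inverse function theorem now shows that $\pi(\Sigma)$ contains the ball of radius $|\lambda|^m$ around $\gamma(\lambda)$, for some $m$ and all small $\lambda\ne0$. Thus $\gamma$ is tempered. ∎

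## 3. Proof of Theorem 3

*Proof of (2) ⇒ (1).* This is Kobayashi's argument [Kob]. The map $z\mapsto[K_D(\cdot,z)]$ pulls the Fubini–Study metric of $\mathbb P(L^2_h(D))$ back to the Bergman metric. The image of a $b_D$-Cauchy sequence $(z^\nu)$ therefore converges to some $[f]$. Then $|f(z^\nu)|^2/K_D(z^\nu)\to\|f\|^2>0$, so a tail of the sequence is exceptional. ∎

*Proof of (1) ⇒ (3).* This is Lemma 7. ∎

*Proof of (3) ⇒ (2) and of the assertion about the orders of vanishing.* Let $z^\nu\to p$ be exceptional for a function $f$. After a small perturbation, $z^\nu\in U\setminus Z$. Shrink $U$ so that the $F_i$ are bounded. We shall verify the hypotheses (5) of Lemma 12 for a subsequence.

Passing to a subsequence, choose a component $f_i$ of each $F_i$ such that
$$|f_i(z^\nu)|\ge\|F_i(z^\nu)\|/\sqrt{m_i}\quad\text{for all }\nu. \tag{6}$$
Let $h$ be a non-zero constant multiple of $f_1\cdots f_N$ with $|h|<1$ on $U$. The open set $\Omega_0:=(D\cap U)\setminus h^{-1}(0)$ is pseudoconvex and misses $Z$.

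Analytic sets are removable for square integrable holomorphic functions. So (A) gives $|f(z^\nu)|^2\ge c'K_{\Omega_0}(z^\nu)$ for large $\nu$. In particular, the integral of $|f|^2$ over the component of $\Omega_0$ containing $z^\nu$ is at least $c'$. Only finitely many components have this property. Hence we may assume that $(z^\nu)$ is an exceptional sequence in a single component $\Omega$.

By (b) and (c), $\varphi$ is negative and psh on $\Omega$. Lemma 8 gives the first half of (5).

Let $\eta$ be given by Lemma 9 for $\Omega$ and $h$. Fix $0<\varepsilon<\min\{1,\eta/2\}$ and $\beta\in B_\varepsilon(\mathfrak C)$. If $m_i>1$, then $-e_i\in\mathfrak C$, so $\beta_i\ge-\varepsilon$, and therefore $\beta_i\ge0$. It follows from this and (6) that $g:=f_1^{\beta_1}\cdots f_N^{\beta_N}\in\mathcal O(\Omega)$ satisfies
$$\log|g|\le\langle\beta,L\rangle\ \text{ on }\Omega,\qquad\log|g(z^\nu)|\ge\langle\beta,L(z^\nu)\rangle-C. \tag{7}$$

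Fix $y^0\in Y$. Then $L(\Omega)$ lies in the closed convex set $G:=\{x:\Psi(y^0,x)\le c_0\}$, whose recession cone is $\mathfrak C$. We claim that
$$\langle\beta,x\rangle\le2\varepsilon\|x\|+C,\qquad x\in G. \tag{8}$$
Otherwise there are $x^k\in G$ with $\|x^k\|\to\infty$ and $\langle\beta,x^k\rangle>2\varepsilon\|x^k\|$. A limit point $v$ of $x^k/\|x^k\|$ belongs to $\mathfrak C$ and satisfies $\langle\beta,v\rangle\ge2\varepsilon$, which is impossible.

Each coordinate $L_i$ is bounded above and satisfies $L_i\ge\log|f_i|$. Hence $\|L\|\le C-\log|h|$ on $\Omega$. Together with (7) and (8), this yields
$$|g|\le C|h|^{-2\varepsilon}\le C|h|^{-\eta}.$$
By Lemma 9, $g$ is bounded on $(z^\nu)$. Now (7) gives the second half of (5), and Lemma 12 provides a tempered puncture satisfying (1).

The last statement of the theorem follows because $\overline D$ is compact and $b_D$ induces the usual topology of $D$. ∎

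## 4. Proofs of Theorems 4, 5 and 6

*Proof of Theorem 4.* Let $H$ be multiplicity-free, and let $D$ be a bounded, pseudoconvex, $H$-invariant domain. A Borel subgroup $B$ of $H^{\mathbb C}$ has a dense open orbit $O\subset\mathbb C^n$ (see [How-Ume]). This orbit is affine, so its complement is a hypersurface $\{f_1\cdots f_N=0\}$. Here the $f_i$ are pairwise non-proportional irreducible polynomials, and they are eigenfunctions of $B$.

Each $f_i$ generates an irreducible $H$-module, of dimension $m_i$ say. Give it the invariant norm with $\|f_i\|=1$, and let the components of $F_i$ form an orthonormal basis. These maps define $Z$, $y$ and $L$ on $\mathbb C^n$.

Let $I$ be the set of $i$ for which $f_i$ has a zero in $D$. If $i\notin I$, then $m_i=1$. Indeed, fix $z\in D$. Since $H^{\mathbb C}=BH$, the function $k\mapsto f_i(kz)$ has no zero on $H^{\mathbb C}$. For every $z'$, the quotient $f_i(kz')/f_i(kz)$ is then holomorphic on the compact connected manifold $B\backslash H^{\mathbb C}$, so it is constant in $k$. Thus all translates of $f_i$ are proportional.

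*Step 1: the function $\Psi$.* Let $\mathcal A:=\{a\in\mathbb R^N:a_i\ge0\text{ for }i\in I\}$, and let $\mathcal A_1$ be the set of its unit vectors. For $a\in\mathcal A$ and $z\notin Z$ put
$$\psi_a(z):=\max_{k\in H}\sum_{i:\,a_i\ne0}a_i\log|f_i(kz)| .$$

We have $|f_i(kz)|=\|F_i(z)\|\,\tau_i(k,y(z))$, where $\tau_i:H\times Y\to[0,1]$ is continuous and $\tau_i\equiv1$ if $m_i=1$. For fixed $y$, the function $\tau_i(\cdot,y)^2$ is real-analytic and, by irreducibility, not identically zero. So
$$\psi_a=\langle a,L\rangle+b(a,y),\qquad b(a,y):=\max_{k}\sum_{i:\,a_i\ne0}a_i\log\tau_i(k,y).$$

The function $b$ is finite and continuous on $\mathcal A\times Y$. Lower semicontinuity at $(a^0,y^0)$ follows by taking the supremum over the dense set of $k$ at which no $\tau_i(k,y^0)$ vanishes. Upper semicontinuity follows by discarding the terms with $a_i^0=0$, which are non-positive. In particular, $\psi_a$ is continuous and psh outside $Z$.

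Put $c_a:=\sup_{D\setminus Z}\psi_a\le\infty$ and
$$\Psi(y,x):=\sup_{a\in\mathcal A_1}\big(\langle a,x\rangle+b(a,y)-c_a\big).$$
The numbers $c_a$, $a\in\mathcal A_1$, are bounded below, and $c_{e_1}<\infty$. Hence $\Psi$ is finite and satisfies (a). The function $\varphi=\sup_{\mathcal A_1}(\psi_a-c_a)$ is psh outside $Z$.

Suppose that $\psi_a(z)=c_a$ for some $z\in D\setminus Z$ and $a\in\mathcal A_1$. Then $\sum a_i\log|f_i|$ has a local maximum at a point $kz$ near which it is pluriharmonic. So $\sum a_i\,df_i/f_i\equiv0$, which forces $a=0$, a contradiction. Since $a\mapsto\psi_a(z)-c_a$ is upper semicontinuous on the compact set $\mathcal A_1$, we conclude that $\varphi<0$ on $D\setminus Z$.

To obtain (b), it remains to show that $\varphi\ge0$ on $\partial D\setminus Z$.

*Step 2: the irreducible submodules of $\mathcal O(D)$.* Let $f$ be a highest weight vector of such a submodule, and let $\chi$ be the corresponding character of $B$. Take $z\in D\cap O$ with $f(z)\ne0$. The differential of $\chi$ vanishes on the Lie algebra of the stabilizer $B_z$. So $\chi^m$ is trivial on $B_z$, where $m$ is the number of components of $B_z$. This number does not depend on $z$.

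Hence $\chi^m$ is the weight of a zero-free regular function on $O$. Up to a constant, this function is a Laurent monomial $\prod f_i^{k_i}$. The quotient $f^m/\prod f_i^{k_i}$ is annihilated by the Lie algebra of $B$, so it is constant on the connected set $D\cap O$. We normalize the constant to be $1$.

Put $a:=(k_1,\dots,k_N)/m$. For $i\in I$, the number $a_i$ is the order of $f$ along $\{f_i=0\}$, hence a non-negative integer. Thus $a\in\mathcal A\cap\frac1m\mathbb Z^N$ and
$$f=s_aP_a,\qquad P_a:=\prod_{i\in I}f_i^{a_i},$$
where $s_a$ is a branch of $\prod_{i\notin I}f_i^{a_i}$ on $D$. The function $s_a$ is an eigenfunction of $H$.

So the submodule is $s_a\mathcal P_a$, where $\mathcal P_a$ is the irreducible polynomial module generated by $P_a$. It is determined by its highest weight, and $d_a:=\dim\mathcal P_a\le C(1+\|a\|)^n$.

Consequently, each $g\in\mathcal O(D)$ is the locally uniform sum of its Fourier series with respect to $H$ ([War], §4.4.2):
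$$g=\sum_as_aQ_a,\qquad Q_a\in\mathcal P_a .$$
On every invariant compact subset of $D$, the character formula for the projections gives $\max|s_aQ_a|\le d_a^2\max|g|$.

*Step 3: extension.* Give $\mathcal P_a$ the invariant norm with $\|P_a\|=1$. Let $\kappa(z)$ be the norm of evaluation at $z$, and put $\mu(z):=\max_k|P_a(kz)|$. Schur orthogonality gives
$$\int_H|Q(kz)|^2\,dk=\|Q\|^2\kappa(z)^2/d_a,\qquad Q\in\mathcal P_a .$$
In particular, $\mu\le\kappa\le\sqrt{d_a}\,\mu$. For $z'\notin Z$ it follows that
$$|Q(z)|\le d_a\frac{\mu(z)}{\mu(z')}\max_{Hz'}|Q|. \tag{9}$$
Note also that $\mu\prod_{i\notin I}|f_i|^{a_i}=e^{\psi_a}$.

Suppose that $\varphi(q)<0$ for some $q\in\partial D\setminus Z$. For each $a\in\mathcal A_1$, some point of $D\setminus Z$ has a larger value of $\psi_a$ than $q$ has. By compactness and homogeneity, there are a finite set $T\subset D\setminus Z$, a ball $W$ centred at $q$ and missing $Z$, and $\theta>0$ such that
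$$\psi_a\le\max_T\psi_a-\theta\|a\|\quad\text{on }W,\qquad a\in\mathcal A .$$

Fix a component of $D\cap W$. Each $s_a$ continues from it to $W$. By (9),
$$|s_aQ_a|\le d_a^3\,e^{-\theta\|a\|}\max_{HT}|g|\quad\text{on }W .$$
So the Fourier series of every $g\in\mathcal O(D)$ converges uniformly on $W$. This is impossible, since $D$ is a domain of holomorphy.

Thus $D$ is of log-convex type, and Theorem 3 applies. ∎

*Proof of Theorem 5.* The component in question is pseudoconvex. Near a boundary point write $\Phi_i=f_i/g_i$ with $f_i,g_i$ holomorphic. Take as the maps $F$ the scalar functions $f_i$ and $g_i$, together with the map $(1,z)$.

Let $u$ be the exhaustion function of $\Omega$, extended by zero to $\mathbb P^n$. Let $\rho$ be the signed distance to $\partial\log R$, with $\rho:=-1$ if $\log R=\mathbb R^k$. The function $\rho$ is convex and Lipschitz. Hence
$$\varphi=\max\big\{u(z),\ \rho(\log|f_1|-\log|g_1|,\dots,\log|f_k|-\log|g_k|)\big\}$$
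comes from a function $\Psi$ satisfying (a), (b) and (c). Apply Theorem 3. ∎

*Proof of Theorem 6.* The hypothesis implies that $D$ is pseudoconvex. Let $\mathcal S$ be the set of non-zero polynomials of degree at most $d$ without zeros in $D$, taken modulo scalars. It is semialgebraic, and it is compact by the Hurwitz theorem. Let $\mathcal S_1,\dots,\mathcal S_N$ be its components. Let the components of $F_i$ form a basis of the linear span of $\mathcal S_i$. Then $Z\cap D=\emptyset$.

We regard points $\ell\in\mathbb P^{m_i-1}$ as linear forms on this span, modulo scalars. Let $W_i$ be the component of $\{\ell:\ell(s)\ne0\text{ for all }s\in\mathcal S_i\}$ containing $[F_i](D)$. Fix $\ell_0\in W_i$ and put
$$h(\ell,s,s'):=\frac{\ell(s)\,\ell_0(s')}{\ell(s')\,\ell_0(s)},\qquad\ell\in W_i,\ \ s,s'\in\mathcal S_i .$$
Joining $\ell$ to $\ell_0$ in $W_i$ shows that $h(\ell,\cdot,s')$ is homotopic to a constant in $\mathbb C\setminus\{0\}$. So $h$ has a continuous logarithm which vanishes for $s=s'$. This logarithm is holomorphic in $\ell$.

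Its imaginary part is bounded. Indeed, by triangulation, all pairs of points of $\mathcal S_i$ can be joined by paths from a single semialgebraic family. Along these paths the set $\{\operatorname{Re}h=0\}$ has a number of components bounded independently of $\ell,s,s'$ (see [Boc-Cos-Roy]). Between two consecutive components, the argument changes by at most $\pi$.

Choose $\theta>0$ with $\theta|\operatorname{Im}\log h|\le1$, and put
$$\Psi_i(\ell):=\max_{s,s'\in\mathcal S_i}\big(-\operatorname{Re}e^{\theta\log h(\ell,s,s')}\big).$$
This function is continuous, negative and psh on $W_i$. A point of $\partial W_i$ annihilates some, but not all, elements of $\mathcal S_i$. Hence $\Psi_i\to0$ at $\partial W_i$, and we extend $\Psi_i$ by zero.

Let $\Psi:=\max_i\Psi_i$, regarded as independent of $x$. Every point of $\partial D\setminus Z$ is a zero of some $s\in\mathcal S$, so $\varphi=0$ there. Therefore $D$ is of log-convex type, with $\mathfrak C=\mathbb R^N$.

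Assume (1) or (3). Then $D$ has no tempered puncture; in the first case this follows from Lemma 7. Since $B_{1/2}(\mathfrak C)=\{0\}$, the second half of (5) holds for every sequence. Lemma 12 now shows that $\varphi(z)\to0$ as $z\to\partial D$. So $D$ is hyperconvex.

Conversely, (2) implies (1) by Theorem 1. It implies (3) by Riemann's removable singularity theorem and the maximum principle for the exhaustion function composed with the map. ∎

## 5. Concluding remarks

Theorem 3 contains Theorem 1, since a hyperconvex domain has no punctures. It also contains Theorem 2. For a Reinhardt domain no resolution is needed in Lemma 12, so the disc obtained there is monomial, and the vector (1) belongs to $\mathfrak C'(D)$. Conversely, an integer vector of $\mathfrak C'(D)$ defines a tempered monomial puncture.

The criterion is easy to apply. Let $\Omega$ be bounded and hyperconvex, let $f,g\not\equiv0$ be holomorphic near $\overline\Omega$, and let $\alpha>0$ be irrational. Then every component of
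$$\{z\in\Omega:|f(z)|^\alpha<|g(z)|<2|f(z)|^\alpha\}$$
is Bergman complete. Indeed, a puncture $\gamma$ would have $\gamma(0)\in\Omega$ and $\operatorname{ord}_0g\circ\gamma=\alpha\operatorname{ord}_0f\circ\gamma$. Both orders would vanish, and the maximum principle for $\log(|g|/|f|^\alpha)\circ\gamma$ would put $\gamma(0)$ in the component.

The word "tempered" cannot be omitted. The Reinhardt domain $\{0<|z|<1,\ |w|<e^{-1/|z|}\}$ contains $E_*\times\{0\}$ and is Bergman complete by Theorem 2.

Some assumption on the domain is also necessary in Theorem 3. There are incomplete plane domains without punctures [Jar-Pfl-Zwo], and complete ones which violate Kobayashi's criterion [Zwo 2].

We have not solved Kobayashi's problem for arbitrary pseudoconvex domains. The continuity required in (a) leaves out, for instance, the general balanced domains of [Jar-Pfl-Zwo]. We also do not know whether, in every dimension, the assumption on hypersurfaces in Theorem 6 can be replaced by pseudoconvexity alone.
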